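\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ssum}{\sum\nolimits^{*}}

\title[The Sharp Condensation Rate]{The Sharp Condensation Rate\\ in the Quasilinear 4-wave Kinetic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the rate of condensation for the three-dimensional isotropic 4-wave kinetic equation with interaction weight $(\omega_1\omega_2\omega_3\omega_4)^\beta$, $0<\beta<1/4$. Every measure solution with finite wave action $\cN_0$ and energy $\cE_0$ either has constant condensate mass or satisfies
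\[
 \|g_t-\cN_0\delta_0\|_{\mathrm{TV}}\asymp \cE_0(\cE_0^2t)^{-1/(3-4\beta)}
\]
for large $t$, with constants depending only on $\beta$. The second case occurs whenever $g_0$ dominates a nonzero measure $\mu$ such that $\mu(I)\lesssim(\log(1/|I|))^{-p}$ on short intervals, with $p=1/(1-4\beta)$. No smaller $p$ suffices. This improves a theorem of Luo and Liu, who obtained the upper bound $t^{-(1-4\beta)/40}$ for limits of a cutoff scheme and data with an absolutely continuous part. The criterion also gives finite-time condensation for $\beta=0$, with no concentration of the data near zero frequency.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 4-wave turbulence, wave action moves to low frequencies while energy moves to high frequencies \cite{Naz11}. If the interaction is strong enough near the origin, action reaches zero frequency in finite time and forms a condensate. Luo and Liu \cite{LL26} recently showed that, for a family of equations indexed by an interaction exponent $\beta\in(0,3/4]$, this can happen exactly when $\beta<1/4$.

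This paper concerns that range. We find the exact order of the action left outside the condensate, for every measure solution that condenses at all. We also find the weakest regularity of the initial measure, in a logarithmic scale, that forces condensation.

\subsection{The model}
The equation for the spectrum $n(t,k)$, $k\in\mathbb R^3$, is
\begin{multline*}
 \partial_tn_4=\int_{\mathbb R^9}(\omega_1\omega_2\omega_3\omega_4)^\beta
 \delta(k_1+k_2-k_3-k_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\\
 \times[n_1n_2(n_3+n_4)-n_3n_4(n_1+n_2)]\,dk_1dk_2dk_3,
\end{multline*}
where $n_j=n(t,k_j)$ and $\omega_j=|k_j|^2$. It is associated with a quasilinear Schr\"odinger equation \cite{AL25}, which is the cubic equation when $\beta=0$. Throughout,
\[
 0\le\beta<1/4,\qquad d=1-4\beta\in(0,1].
\]
An isotropic spectrum is described by the action measure $g_t(d\omega)=2\pi\sqrt\omega\,n\,d\omega$. With $\omega_4=\omega_1+\omega_2-\omega_3$, put
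\[
 K(\omega_1,\omega_2,\omega_3)=(\omega_1\omega_2\omega_3\omega_4)^\beta\,
 \frac{\min_{j\le4}\sqrt{\omega_j}}{\sqrt{\omega_1\omega_2\omega_3}},
 \qquad
 \Delta\phi=\phi(\omega_3)+\phi(\omega_4)-\phi(\omega_1)-\phi(\omega_2)
\]
if all four frequencies are positive, and $K=K\Delta\phi=0$ otherwise. Thus the condensate does not interact. The kernel is homogeneous of degree $-d$. We write $\langle\phi,g\rangle=\int_{[0,\infty)}\phi\,dg$, and we let $\mathcal M_1^+$ be the set of nonnegative Borel measures on $[0,\infty)$ with $\langle1+\omega,g\rangle<\infty$. The symbols $\wedge$ and $\vee$ denote minimum and maximum.

\begin{definition}[Measure solution]\label{def:sol}
A \emph{measure solution} is a narrowly continuous curve $(g_t)_{t\ge0}$ in $\mathcal M_1^+$ such that $\langle1+\omega,g_t\rangle$ is locally bounded and
\begin{equation}\label{eq:weak}
 \langle\phi,g_t-g_s\rangle=\frac14\int_s^t\iiint_{[0,\infty)^3}K\Delta\phi\,dg_\tau^{\otimes3}\,d\tau,
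 \qquad0\le s\le t,
\end{equation}
for all compactly supported Lipschitz functions $\phi$ on $[0,\infty)$.
\end{definition}

This is \cite[Definition~1.1]{LL26}. The absolute integrability required there is automatic in our range, by \eqref{eq:bounded} below. For $\beta>0$, a measure solution exists for every $g_0\in\mathcal M_1^+$ \cite[Theorem~1.5]{LL26}. Our results apply to all measure solutions, however they are obtained.

\subsection{Main results}
Set $\cN_0=\langle1,g_0\rangle$, $\cE_0=\langle\omega,g_0\rangle$ and
\[
 R(t)=(\cE_0^2t)^{1/(3-4\beta)}.
\]
For $p>0$, a measure $\mu$ satisfies the logarithmic Frostman condition $(\mathrm F_p)$ if, for some $A<\infty$,
\[
 \mu(I)\le A\bigl(\log(1/|I|)\bigr)^{-p}
 \qquad\text{for all intervals $I$ with }0<|I|\le1/2.
\]
We call $g_0\in\mathcal M_1^+$ \emph{admissible} if some nonzero measure $\mu$ with $0\le\mu\le g_0$ satisfies $(\mathrm F_p)$ with $p=1/(1-4\beta)$. Every datum with a nonzero absolutely continuous part is admissible, as one sees by truncating its density. So is every nonzero datum with a H\"older continuous distribution function, such as the Cantor measure.

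\begin{theorem}[Sharp condensation rate]\label{thm:rate}
Let $0\le\beta<1/4$. There are constants $c_\beta,C_\beta>0$, depending only on $\beta$, with the following property. For every admissible $g_0$ there is $T=T(\beta,g_0)<\infty$ such that every measure solution starting from $g_0$ satisfies
\begin{equation}\label{eq:rate}
 c_\beta\frac{\cE_0}{R(t)}\le\|g_t-\cN_0\delta_0\|_{\mathrm{TV}}\le C_\beta\frac{\cE_0}{R(t)},
 \qquad t\ge T.
\end{equation}
Moreover, for some $C'$ depending only on $\beta$ and $g_0/\cN_0$,
\begin{equation}\label{eq:alltime}
 \frac1{C'}\le\frac{\|g_t-\cN_0\delta_0\|_{\mathrm{TV}}}{\cN_0(1+\cN_0^2t)^{-1/(3-4\beta)}}\le C',
 \qquad t\ge0.
\end{equation}
\end{theorem}

The norm in \eqref{eq:rate} equals $2(\cN_0-g_t(\{0\}))$, so these solutions condense in finite time. For $\beta>0$, no other rate occurs, whatever the data.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
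Let $0<\beta<1/4$ and let $(g_t)$ be any measure solution. Either $g_t(\{0\})=g_0(\{0\})$ for all $t\ge0$, or \eqref{eq:rate} holds for some $T<\infty$.
\end{theorem}

The exponent in the definition of admissibility cannot be lowered.

\begin{theorem}[Optimality of the hypothesis]\label{thm:example}
Let $0\le\beta<1/4$. There is a probability measure $g_0$ on $[1,2]$, satisfying $(\mathrm F_p)$ for every $p<1/(1-4\beta)$, such that every measure solution starting from $g_0$ has $g_t(\{0\})=0$ for all $t\ge0$.
\end{theorem}

Table~\ref{tab} compares these statements with the condensation part of \cite[Theorem~1.6]{LL26}. The other part of that theorem, the constancy of $g_t(\{0\})$ for $1/4\le\beta\le3/4$, is already proved there for all measure solutions.

\begin{table}[t]
\centering\small
\caption{Condensation for $0<\beta<1/4$.}\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
 & Luo and Liu \cite{LL26} & This paper\\
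\midrule
Solutions & limits of a cutoff scheme & all measure solutions\\
Data & nonzero absolutely continuous part & admissible, with optimal $p$\\
Upper bound & $t^{-(1-4\beta)/40}$ & $t^{-1/(3-4\beta)}$\\
Lower bound & none & $t^{-1/(3-4\beta)}$\\
\bottomrule
\end{tabular}
\end{table}

We record two consequences. The first identifies $R(t)$ as the frequency that carries the energy.

\begin{corollary}[Location of the energy]\label{cor:energy}
If a measure solution with $\cE_0>0$ satisfies \eqref{eq:rate}, then, with $C$ depending only on $\beta$,
\[
 \limsup_{t\to\infty}\int_{\omega\notin[\varepsilon R(t),\,R(t)/\varepsilon]}\omega\,dg_t\le C\varepsilon^{d}\cE_0,
 \qquad0<\varepsilon<1.
\]
\end{corollary}

\begin{corollary}[The cubic equation]\label{cor:cubic}
Let $\beta=0$ and let $g_0$ be admissible. Let $(g_t)_{t\ge0}$ be a narrowly continuous curve in $\mathcal M_1^+$ with locally bounded action and energy. Suppose that it satisfies \eqref{eq:weak} for $\phi\in C_c^2([0,\infty))$, under any convention for $K\Delta\phi$ on $\{\omega_1\omega_2\omega_3=0\}$. Then $g_t(\{0\})>0$ for some $t<\infty$.
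\end{corollary}

\begin{remark}[The case $\beta=0$]
Corollary~\ref{cor:cubic} covers the formulation with an interacting condensate used in \cite{EV15}. The rate \eqref{eq:rate} is asserted only for a non-interacting condensate, and we do not prove existence in that class for $\beta=0$.
\end{remark}

\subsection{Related work}
For $\beta=0$, the theory of isotropic measure solutions is due to Escobedo and Vel\'azquez \cite{EV15}. They proved finite-time condensation for data concentrated near the origin, and upper bounds for the transport of energy. They also constructed pulsating solutions, which approach the origin through a sequence of near-Dirac states and never condense. Dolce and Grande \cite{DG24} studied convergence rates for such discrete solutions. Theorem~\ref{thm:example} is in the same spirit, with nonatomic data. Staffilani and Tran \cite{ST26} weakened the concentration assumption and treated general dispersion relations. Their data still charge every neighborhood of the origin.

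The scale $R(t)$ is the one predicted by self-similarity. For $\beta=0$ it corresponds to the front $|k|\sim t^{1/6}$ derived formally, and tested numerically, by Zhu, Semisalov, Krstulovic and Nazarenko \cite{ZSKN23}. An interacting condensate leads formally to a different, quadratic equation at large times, studied by Kierkels and Vel\'azquez \cite{KV14}.

Several tools below come from earlier work. Symmetrization and the monotonicity of convex moments are used in \cite{Lu13,EV15}, and these moments control in \cite{EV15,ST26} the time a solution spends away from Dirac masses. From \cite[Sections~4.3 and~5.3]{LL26} we take two ideas: the mismatch between upward and downward jump rates can be treated as a loss, and action that stays at one scale makes a small quantity grow exponentially, with losses controlled by a convex moment. Luo and Liu \cite{LL26B} bounded time integrals of squared shell masses by logarithms, and summed over dyadic shells, for the Boltzmann--Nordheim equation.

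The growing quantity in \cite{LL26} is the density at low frequency. Here it is a quadratic functional that counts pairs of distinct nearby frequencies, so no density is needed. The sharp exponent rests on two further facts. The accumulated loss rate of this functional is sublinear in the natural time variable (Lemma~\ref{lem:loss}), and the energy cascade itself creates pairs at every large scale (Lemma~\ref{lem:high}).

\subsection{Organization of the paper}
Section~\ref{sec:measure} collects properties of measure solutions, and Section~\ref{sec:absence} proves Theorem~\ref{thm:example}. Section~\ref{sec:pair} introduces the pair functional and derives an estimate at one scale. Section~\ref{sec:cond} sums it over all scales and proves the remaining results. Two elementary lemmas are proved in Appendix~\ref{app}.

\section{Measure solutions}\label{sec:measure}

Frequency integrals without a stated domain are over $(0,\infty)$ in each variable. Positive constants $c,C$ depend only on $\beta$, while $c',C'$ may depend on further data as indicated. We write
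\[
 M(t)=g_t((0,\infty)),\qquad X(t)=\int_0^tM(\tau)^2\,d\tau.
\]

\subsection{Symmetrization}
Let $x\le y\le z$ be the increasing rearrangement of $\omega_1,\omega_2,\omega_3>0$. In the notation of \cite{LL26}, the kernel takes one of the values
\begin{align*}
 G_1&=K(x,y,z)=(xyz)^{\beta-1/2}(x+y-z)_+^{\beta+1/2},\\
 G_2&=K(z,x,y)=x^\beta(yz)^{\beta-1/2}(x+z-y)^\beta,\\
 G_3&=K(z,y,x)=x^\beta(yz)^{\beta-1/2}(y+z-x)^\beta,
\end{align*}
and the corresponding increments are
\begin{align*}
 \Delta_1\phi&=\phi(z)+\phi(x+y-z)-\phi(x)-\phi(y),\\
 \Delta_2\phi&=\phi(y)+\phi(x+z-y)-\phi(x)-\phi(z),\\
 \Delta_3\phi&=\phi(x)+\phi(y+z-x)-\phi(y)-\phi(z).
\end{align*}
Put $F[\phi]=\sum_iG_i\Delta_i\phi$. Terms with a zero coefficient are always omitted. Averaging over permutations replaces $\frac14K\Delta\phi$ in \eqref{eq:weak} by $\frac1{12}F[\phi]$.

We use $\ssum$ for the sum over the three \emph{marked triples}
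\[
 (\omega;u,v)=(x;y,z),\ (y;x,z),\ (z;x,y),
\]
and in each term we set $h=v-u$. Note that $K(\omega,u,v)>0$ exactly when $h<\omega$. For Borel $f\ge0$,
\begin{equation}\label{eq:marked}
 \iiint\ssum f(\omega,u,v)\,dg^{\otimes3}=3\iiint f(\omega,u\wedge v,u\vee v)\,dg(\omega)\,dg(u)\,dg(v).
\end{equation}
Finally, set
\[
 \overline G=2x^\beta y^{\beta-1/2}z^{2\beta-1/2},\qquad
 \lambda(u,v)=\min\bigl\{(u\wedge v)^\beta,\ |u-v|^{1/2},\ (u\vee v)^{-d/2}\bigr\}\le1.
\]

\begin{lemma}\label{lem:kernel}
For $0<x\le y\le z$,
\begin{gather}
 G_1\le x^{2\beta}(yz)^{\beta-1/2}\le G_2\le G_3\le\overline G\le2(yz)^{-d/2},\label{eq:order}\\
 G_3-G_2\le\overline G\,(y-x)/z.\label{eq:diff}
\end{gather}
For every marked triple with $\omega\ge1$,
\begin{equation}\label{eq:lambda}
 \overline G\,(h\wedge1)\le2\lambda(u,v).
\end{equation}
If $\phi$ is bounded and Lipschitz, then
\begin{gather}
 |\Delta_1\phi|\le2\Lip(\phi)(z-y),\qquad|\Delta_2\phi|,|\Delta_3\phi|\le2\Lip(\phi)(y-x),\label{eq:incr}\\
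 \sum_iG_i|\Delta_i\phi|\le\min\bigl\{12\Lip(\phi)z^{1-d},\ 24(\Lip(\phi)+\|\phi\|_\infty)\bigr\}.\label{eq:bounded}
\end{gather}
\end{lemma}

The proof is in Appendix~\ref{app}. The next identity expresses $F[\phi]$ through the second differences
\[
 D_h\phi(\omega)=\phi(\omega+h)+\phi(\omega-h)-2\phi(\omega).
\]

\begin{lemma}\label{lem:decomp}
Assign to the three marked triples the coefficients $\alpha=G_1/2$, $G_1/2$ and $G_2-G_1/2$, in this order. Then $\frac12K(\omega,u,v)\le\alpha\le K(\omega,u,v)$ and
\begin{equation}\label{eq:decomp}
 F[\phi]=\ssum\alpha\,D_h\phi(\omega)+(G_3-G_2)\Delta_3\phi.
\end{equation}
If $\phi$ is convex, every term on the right is nonnegative.
\end{lemma}
\begin{proof}
The three second differences are $\Delta_1\phi+\Delta_2\phi$, $\Delta_1\phi+\Delta_3\phi$ and $\Delta_2\phi+\Delta_3\phi$. Comparing coefficients gives \eqref{eq:decomp}. The three values of $K(\omega,u,v)$ are $G_1,G_1,G_2$, so the bounds on $\alpha$ follow from \eqref{eq:order}. For convex $\phi$ we have $D_h\phi\ge0$. Also $\Delta_3\phi\ge0$, because $y$ and $z$ lie symmetrically in $[x,y+z-x]$.
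\end{proof}

\subsection{Conservation laws and a lower bound}
If $\cE_0>0$, we fix $R_0$ such that $\int_{(0,R_0]}\omega\,dg_0\ge\frac34\cE_0$.

\begin{lemma}\label{lem:basic}
Let $(g_t)$ be a measure solution. For bounded Lipschitz $\phi$, the function $\langle\phi,g_t\rangle$ is Lipschitz in $t$, and for a.e.\ $t$,
\begin{equation}\label{eq:sym}
 \frac d{dt}\langle\phi,g_t\rangle=\frac1{12}\iiint F[\phi]\,dg_t^{\otimes3}.
\end{equation}
Action and energy are conserved, $M$ is nonincreasing, and
\begin{equation}\label{eq:tail}
 0\le\langle\omega\wedge b,g_0-g_t\rangle\le6\cE_0b^{-d}X(t),\qquad b>0.
\end{equation}
If $\cE_0>0$, then, with $c_0=24^{-1/d}/2$,
\begin{equation}\label{eq:lower}
 M(t)\ge c_0\cE_0\bigl(X(t)\vee R_0^d\bigr)^{-1/d}.
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{eq:weak} with $\phi(\omega)\,(1\wedge(2-\omega/n)_+)$ and let $n\to\infty$. By \eqref{eq:bounded} and dominated convergence, we obtain \eqref{eq:sym}. The choice $\phi=1$ gives conservation of action.

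The function $\phi=(b-\omega)_+=b-\omega\wedge b$ is convex. If $z\le b/2$, it is affine on an interval containing all the frequencies involved, and $F[\phi]=0$. Hence $0\le F[\phi]\le24b^{-d}z$ by Lemma~\ref{lem:decomp} and \eqref{eq:bounded}. It follows that $\langle\omega\wedge b,g_t\rangle$ is nonincreasing. So are the energy and $M(t)=\lim_{b\downarrow0}b^{-1}\langle\omega\wedge b,g_t\rangle$. Since $\iiint z\,dg_t^{\otimes3}\le3\cE_0M(t)^2$, we get \eqref{eq:tail}. Letting $b\to\infty$ there proves conservation of energy.

For $b^d=24(X(t)\vee R_0^d)$, \eqref{eq:tail} gives $bM(t)\ge\langle\omega\wedge b,g_t\rangle\ge\cE_0/2$. This is \eqref{eq:lower}.
\end{proof}

\section{Absence of condensation}\label{sec:absence}

Collisions preserve the progression $\rho(\frac12+\mathbb Z)$, which avoids the origin. The following lemma makes this quantitative.

\begin{lemma}\label{lem:cos}
For every measure solution and all $\rho>0$, $t\ge0$,
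\[
 g_t(\{0\})\le\exp(C\cN_0^2\rho^{-d}t)\,\langle\cos^2(\pi\omega/\rho),g_0\rangle.
\]
\end{lemma}
\begin{proof}
Let $\phi=\cos^2(\pi\omega)$. We claim that $F[\phi]\le C(\phi(x)+\phi(y)+\phi(z))$. If $x<1/4$, then $\phi(x)\ge1/2$ and \eqref{eq:bounded} applies. If $x\ge1/4$, then $G_i\le8$ by \eqref{eq:order}. Writing $\omega_j=\frac12+s_j$ gives $s_4=s_1+s_2-s_3$. Hence $|\sin\pi s_4|\le\sum_{j\le3}|\sin\pi s_j|$ and $\phi(\omega_4)\le3\sum_{j\le3}\phi(\omega_j)$, which proves the claim.

By homogeneity, $\phi_\rho=\phi(\cdot/\rho)$ satisfies the same inequality with $C\rho^{-d}$ in place of $C$. Now use \eqref{eq:sym}, Gronwall's inequality and $\phi_\rho(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Define
\[
 k_1=1,\qquad l_n=k_n+\lceil n3^{dk_n}\rceil,\qquad k_{n+1}=(n+1)l_n.
\]
Let $S$ be the set of positive integers outside $\bigcup_n(k_n,l_n]$. Let $g_0$ be the law of $\frac32+\sum_{j\in S}\epsilon_j3^{-j}$, where the $\epsilon_j$ are independent and uniform on $\{-1,0,1\}$. It is supported in $[1,2]$.

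\smallskip\noindent\textit{Step 1. No condensate forms.}
Take $\rho=3^{-k_n}$. On the support of $g_0$, the number $\omega/\rho$ is within $3^{k_n-l_n}/2$ of $\frac12+\mathbb Z$. Lemma~\ref{lem:cos} gives
\[
 g_t(\{0\})\le3\exp\bigl((Ct-n\log9)\,3^{dk_n}\bigr).
\]
For fixed $t$, this tends to zero as $n\to\infty$.

\smallskip\noindent\textit{Step 2. The Frostman condition.}
Let $\nu_j=\#(S\cap[1,j])$. The sum over indices up to $j$ takes $3^{\nu_j}$ equally likely values, at least $3^{-j}$ apart. The remainder has modulus at most $3^{-j}/2$. Thus $g_0(I)\le3^{1-\nu_j}$ if $|I|\le3^{-j}$.

Fix $p<1/d$. It suffices to show that $\nu_j\ge p\log_3j$ for large $j$. For $k_n\le j\le l_n$ and large $n$, this follows from
\[
 \nu_j\ge k_n-l_{n-1}=(1-1/n)k_n,\qquad\log_3l_n=(d+o(1))k_n,
\]
where we used $k_n\ge n!$. From $j=l_n$ to $j=k_{n+1}$, each step increases $\nu_j$ by one and $p\log_3j$ by less than one. The inequality therefore persists.
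\end{proof}

\section{Pair estimates}\label{sec:pair}

In this section $(g_t)$ is a measure solution with $\cE_0=1$. In particular, $g_t([b,\infty))\le1/b$.

\subsection{The pair functional}
Let $\chi(s)=1\wedge s_+$, and define
\[
 q(h)=(h^2\wedge1)\,\chi(21-|h|),\qquad
 w(u,v)=q(u-v)\,\frac{\chi(u-1)\,\chi(v-1)\,\chi((u\vee v)-3)}{uv},
\]
with $w=0$ if $u\wedge v\le1$. The function $w$ is symmetric and Lipschitz, and $0\le w\le1$. The cutoffs are chosen so that the following inequality holds. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:test}
Let $\xi\ge0$ and $\phi_\xi=w(\cdot,\xi)$. For $\omega>0$ and $0\le h\le\omega$,
\begin{equation}\label{eq:test}
 D_h\phi_\xi(\omega)+34(h\wedge1)\phi_\xi(\omega)\ge\frac{q(h)}{64\omega^2}\,\one_{\{5\le\omega\le\xi\le\omega+1/4\}}.
\end{equation}
\end{lemma}

Write $K^-(\omega,u,v)=K(\omega,u\wedge v,u\vee v)$. The pair functional, its loss rate and its gain are
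\begin{gather*}
 W(t)=\iint w\,dg_t^{\otimes2},\qquad\kappa(t)=\iint\lambda\,dg_t^{\otimes2},\\
 \Gamma(t)=\iiint_{\omega\ge5}\frac{g_t([\omega,\omega+\frac14])}{\omega^2}\,K^-(\omega,u,v)\,q(u-v)\,dg_t^{\otimes3}.
\end{gather*}
Note that $W(t)\le g_t([1,\infty))^2\le1$.

If $J$ is a disjoint union of $n$ intervals $J_i$ of length at most $\varepsilon$, then symmetry and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
 \int_Jg([\omega,\omega+\varepsilon])\,dg(\omega)\ge\frac12\sum_ig(J_i)^2\ge\frac{g(J)^2}{2n}.
\end{equation}

\begin{lemma}[Growth of $W$]\label{lem:growth}
The function $W$ is Lipschitz. For a.e.\ $t$ and every $L\ge80$,
\begin{equation}\label{eq:growth}
 W'\ge\frac{\Gamma}{256}-35\kappa W,\qquad\Gamma\ge cL^{-4}g_t([40,L])^2\,W.
\end{equation}
\end{lemma}
\begin{proof}
\noindent\textit{Step 1. The derivative.}
Set $I(\tau,\xi)=\frac1{12}\iiint F[\phi_\xi]\,dg_\tau^{\otimes3}$. By \eqref{eq:bounded} and dominated convergence, $I$ is bounded and is continuous in $\xi$. The symmetry of $w$ and \eqref{eq:sym} give, for $t_1<t_2$,
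\[
 W(t_2)-W(t_1)=\int\langle\phi_\xi,g_{t_2}-g_{t_1}\rangle\,d(g_{t_1}+g_{t_2})(\xi)
 =\int_{t_1}^{t_2}\langle I(\tau,\cdot),g_{t_1}+g_{t_2}\rangle\,d\tau.
\]
Sum this over a partition and let the mesh tend to zero. By narrow continuity and dominated convergence, $W$ is Lipschitz with $W'(t)=2\langle I(t,\cdot),g_t\rangle$ a.e.

\smallskip\noindent\textit{Step 2. Gain and loss.}
Apply \eqref{eq:decomp} to $\phi_\xi$, which vanishes on $[0,1]$. By \eqref{eq:test} and \eqref{eq:lambda}, each marked triple satisfies
\[
 \alpha D_h\phi_\xi(\omega)\ge\frac{K(\omega,u,v)q(h)}{128\omega^2}\one_{\{5\le\omega\le\xi\le\omega+1/4\}}-68\lambda(u,v)\phi_\xi(\omega).
\]
Next, $\Delta_3\phi_\xi\ge-\phi_\xi(y)-\phi_\xi(z)$. If either of these values is nonzero, then $z\ge1$, so $(y-x)/z\le(y-x)\wedge1\le(z-x)\wedge1$. Hence \eqref{eq:diff} and \eqref{eq:lambda} yield
\[
 (G_3-G_2)\Delta_3\phi_\xi\ge-2\lambda(x,z)\phi_\xi(y)-2\lambda(x,y)\phi_\xi(z).
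\]
Integrating in the three frequencies and in $\xi$, and using \eqref{eq:marked}, we obtain $W'\ge\frac12(\Gamma/128-70\kappa W)$.

\smallskip\noindent\textit{Step 3. The lower bound for $\Gamma$.}
Let $40\le\omega\le L$ and $w(u,v)>0$. Then $u$, $v$, $\omega$ and $\omega-|u-v|$ all exceed $1$. Therefore $K^-\ge(\omega uv)^{-1/2}$ and $K^-q(u-v)\ge L^{-1}w(u,v)$. Now use $\omega^{-2}\ge L^{-2}$ and \eqref{eq:CS} with $J=[40,L]$ and $n\le4L$.
\end{proof}

\subsection{The accumulated loss}
The trivial bound is $\int_0^t\kappa\,d\tau\le X(t)$. We improve it to a power less than one. Set
\[
 \theta=1-d/16\in[15/16,1).
\]

\begin{lemma}\label{lem:loss}
If $\Theta\ge1$, $X(t)\le\Theta$ and $M(t)\ge c_0\Theta^{-1/d}$, then $\int_0^t\kappa\,d\tau\le C\Theta^\theta$.
\end{lemma}
\begin{proof}
Let $0<\delta\le1$. We have $\lambda(u,v)\le\delta^{d/2}$ unless $|u-v|\ge\delta$ and $u\vee v\le1/\delta$. Hence
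\begin{equation}\label{eq:split}
 \kappa\le\delta^{d/2}M^2+2P,\qquad P(\tau)=\int u^\beta g_\tau([u+\delta,1/\delta])\,dg_\tau(u).
\end{equation}
Take the convex function $\psi=1/(1+\omega)$ and put $Y(\tau)=\langle1-\psi,g_\tau\rangle$. Then $0\le Y\le M\wedge1$, and $F[\psi]\ge0$.

Suppose that $y-x\ge\delta$ and $z\le1/\delta$. Then $G_2\ge x^{2\beta}\delta$ by \eqref{eq:order}, and
\[
 D_{y-x}\psi(z)\ge\frac{2(y-x)^2}{(1+z)^3}\ge\frac{\delta^5}4.
\]
Lemma~\ref{lem:decomp} gives $F[\psi]\ge x^{2\beta}\delta^6/8$ for these triples. By \eqref{eq:sym} and the Cauchy--Schwarz inequality,
\[
 -Y'\ge\frac{\delta^6}{96}\int u^{2\beta}g_\tau([u+\delta,1/\delta])^2\,dg_\tau(u)\ge\frac{\delta^6P^2}{96M}.
\]
Since $Y$ is nonincreasing and $M(\tau)\ge Y(\tau)\vee M(t)$ for $\tau\le t$,
\[
 \int_0^t\frac{-Y'}M\,d\tau\le\int_0^1\frac{d\eta}{\eta\vee M(t)}\le1+\log_+\frac1{M(t)}\le C\Theta^{1/8}.
\]
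Consequently,
\[
 \int_0^tP\,d\tau\le C\delta^{-3}\int_0^tM\Bigl(\frac{-Y'}M\Bigr)^{1/2}d\tau\le C\delta^{-3}\Theta^{1/2+1/16}.
\]
With $\delta=\Theta^{-1/8}$, \eqref{eq:split} gives $\int_0^t\kappa\,d\tau\le\Theta^{1-d/16}+C\Theta^{15/16}$.
\end{proof}

\subsection{The estimate at one scale}
For $a>0$, define
\[
 g^{(a)}_\tau(B)=a\,g_{a^{2+d}\tau}(aB),\qquad B\subset[0,\infty)\text{ Borel}.
\]
By homogeneity of $K$, this is again a measure solution with energy one. We mark its functionals by the superscript $(a)$. At time $a^{-2-d}t$,
\begin{equation}\label{eq:scaling}
 M^{(a)}=aM(t),\qquad X^{(a)}=a^{-d}X(t).
\end{equation}
The supply of pairs at scale $a$ up to time $s$ is
\[
 \sigma_a(s)=W^{(a)}(0)+\int_0^{a^{-2-d}s}\Gamma^{(a)}(\tau)\,d\tau.
\]
In the original variables,
\begin{multline}\label{eq:sigma}
 \sigma_a(s)=a^2\iint w\Bigl(\frac ua,\frac va\Bigr)dg_0^{\otimes2}\\
 +a^4\int_0^s\iiint_{\omega\ge5a}\frac{g_\tau([\omega,\omega+\frac a4])}{\omega^2}K^-(\omega,u,v)\,q\Bigl(\frac{u-v}a\Bigr)dg_\tau^{\otimes3}\,d\tau.
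\end{multline}

\begin{proposition}\label{prop:one}
Let $a>0$, $L\ge80$, $0\le s\le t$ and $X(t)\ge(a\vee R_0)^d$. Then
\[
 \int_s^tg_\tau([40a,La])^2\,d\tau\le CL^4a^d\Bigl[\bigl(a^{-d}X(t)\bigr)^\theta+\log_+\frac1{\sigma_a(s)}\Bigr].
\]
\end{proposition}
\begin{proof}
Let $\Theta=a^{-d}X(t)\ge1$, $\hat s=a^{-2-d}s$ and $\hat t=a^{-2-d}t$. By \eqref{eq:lower} and \eqref{eq:scaling}, Lemma~\ref{lem:loss} applies to $g^{(a)}$ at time $\hat t$. Integrating the first inequality in \eqref{eq:growth} over $[0,\hat s]$ gives
\[
 W^{(a)}(\hat s)\ge e^{-C\Theta^\theta}\sigma_a(s)/256.
\]
On $[\hat s,\hat t]$ we combine both inequalities in \eqref{eq:growth} and find
\[
 1\ge W^{(a)}(\hat t)\ge W^{(a)}(\hat s)\exp\Bigl(cL^{-4}\int_{\hat s}^{\hat t}g^{(a)}_\tau([40,L])^2\,d\tau-C\Theta^\theta\Bigr).
\]
The last integral equals $a^{-d}\int_s^tg_\tau([40a,La])^2\,d\tau$. Taking logarithms completes the proof.
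\end{proof}

\section{Finite-time condensation and the sharp rate}\label{sec:cond}

We keep the normalization $\cE_0=1$ until Section~\ref{subsec:final}. To use Proposition~\ref{prop:one}, we need lower bounds for $\sigma_a$ at large and at small scales.

\subsection{Pairs at large scales}
Energy cannot leave a frequency range without creating pairs. No regularity of $g_0$ is needed here.

\begin{lemma}\label{lem:high}
If $a\ge R_0$, $M(s)\le1/(20a)$ and $\Theta\ge1\vee a^{-d}X(s)$, then $\sigma_a(s)\ge c\,\Theta^{-12}$.
\end{lemma}
\begin{proof}
Replacing $g$ by $g^{(a)}$, we may assume that $a=1$ and $R_0\le1$.

\smallskip\noindent\textit{Step 1. The energy flux.}
Let $\phi(\omega)=(10-|\omega-10|)_+$. Then $\langle\phi,g_0\rangle\ge3/4$ and $\langle\phi,g_s\rangle\le10M(s)\le1/2$. By \eqref{eq:sym},
\begin{equation}\label{eq:flux}
 3\le-\int_0^s\iiint F[\phi]\,dg_\tau^{\otimes3}\,d\tau.
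\end{equation}
If $h<\omega$ and $D_h\phi(\omega)<0$, then $\phi(\omega)>0$ and $\omega+h>10$. This forces $\omega>5$ and $h<20$. Similarly, $\Delta_3\phi<0$ forces $y<20$ and $y+z-x>10$, so that $z>5$ and $y-x<20$. Since $\Lip(\phi)=1$, Lemma~\ref{lem:decomp} gives
\begin{equation}\label{eq:negF}
 -F[\phi]\le2\ssum hK^*\,\one_{\{\omega\ge5,\ h\le20\}},
\end{equation}
where $K^*=G_1$ for the first two marked triples and $K^*=G_3$ for the third.

\smallskip\noindent\textit{Step 2. Comparison with $\Gamma$.}
Let $0<\delta\le1$ and
\[
 Z_\tau=\bigl\{\omega\ge5:\ \omega>1/\delta\ \text{ or }\ g_\tau([\omega,\omega+\tfrac14])<\delta^2\bigr\}.
\]
If $J\subset[5,1/\delta]$ is an interval of length at most $1/4$, then $g_\tau(J\cap[\omega,\infty))<\delta^2$ for each $\omega\in J\cap Z_\tau$. Hence $g_\tau(J\cap Z_\tau)\le\delta^2$. At most $4/\delta$ such intervals cover $[5,1/\delta]$, and $g_\tau((1/\delta,\infty))\le\delta$. Thus $g_\tau(Z_\tau)\le5\delta$.

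We claim that every marked triple with $\omega\ge5$ and $h\le20$ satisfies
\begin{equation}\label{eq:claim}
 hK^*\le C\delta^{1/2}+C\one_{Z_\tau}(\omega)+C\delta^{-6}\,\frac{g_\tau([\omega,\omega+\frac14])}{\omega^2}K(\omega,u,v)q(h).
\end{equation}
By \eqref{eq:lambda}, $hK^*\le20\overline G(h\wedge1)\le40h^{1/2}$. This settles the cases $h<\delta$ and $\omega\in Z_\tau$.

Otherwise $y\ge\omega\wedge v\ge\delta$ and $z\ge5$, so $G_1\le2\delta^{-1/2}$. For the third marked triple we also have $z=\omega\le1/\delta$, and
\[
 G_3^2/G_2\le(yz)^{\beta-1/2}(2z)^{2\beta}\le2y^{\beta-1/2}z^{1/4}\le2\delta^{-1}.
\]
In all three cases $(K^*)^2\le2\delta^{-1}K(\omega,u,v)$. Since $h^2\le400q(h)$,
\[
 hK^*\le\delta+\delta^{-1}(hK^*)^2\le\delta+800\,\delta^{-2}K(\omega,u,v)q(h).
\]
Finally, $\omega\notin Z_\tau$ implies $\omega^{-2}g_\tau([\omega,\omega+\frac14])\ge\delta^4$. This proves \eqref{eq:claim}.

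\smallskip\noindent\textit{Step 3. The choice of $\delta$.}
Insert \eqref{eq:negF} and \eqref{eq:claim} into \eqref{eq:flux}. By \eqref{eq:marked}, $g_\tau([5,\infty))\le1$ and $g_\tau(Z_\tau)\le5\delta$,
\[
 3\le C\delta^{1/2}\Theta+C\delta^{-6}\int_0^s\Gamma\,d\tau.
\]
Choose $\delta=c\,\Theta^{-2}$, with $c$ so small that the first term on the right is at most $1$.
\end{proof}

\subsection{Pairs at small scales}
At small scales we need a time $s\ge0$ and an integer $j_0\ge0$ such that
\begin{equation}\label{eq:sum}
 B:=\sum_{j\ge j_0}2^{-jd/2}\Bigl(\log_+\frac1{\sigma_{2^{-j}}(s)}\Bigr)^{1/2}<\infty.
\end{equation}
We verify this in two situations.

\begin{lemma}[Pairs in the initial measure]\label{lem:initial}
If $g_0$ is admissible, then \eqref{eq:sum} holds with $s=0$, and $j_0,B$ depend only on $\beta$ and $g_0$.
\end{lemma}
\begin{proof}
The measure $\mu\le g_0$ has no atoms. After restricting it, we may assume that it is supported in some $[r_1,r_2]\subset(0,\infty)$. Primed constants depend on $\beta$ and $\mu$. Set
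\[
 S_j=\iint(1-2^j|u-v|)_+\,d\mu^{\otimes2}=2^j\int_{\mathbb R}\mu([\xi,\xi+2^{-j}))^2\,d\xi,\qquad\Lambda_j=2^jS_j.
\]
Splitting each interval into halves gives $S_j\le2S_{j+1}$. Thus $\Lambda_j$ is nondecreasing, and $\Lambda_0>0$. Condition $(\mathrm F_{1/d})$ gives $S_j\le C'j^{-1/d}$ for $j\ge2$.

Choose $j_0\ge2$ with $2^{-j_0}\le r_1/4$. For $j\ge j_0$, let $a=2^{-j}$ and let $n_j$ be the least $n>j$ with $S_n\le S_j/2$. Then
\[
 \frac{\Lambda_0a}2\le S_j-S_{n_j}\le2^{n_j}\iint_{|u-v|<a}|u-v|\,d\mu^{\otimes2}.
\]
For $u,v\in[r_1,r_2]$ with $|u-v|<a$, we have $w(u/a,v/a)=(u-v)^2/(uv)$. By \eqref{eq:sigma} and the Cauchy--Schwarz inequality, $\sigma_a(0)\ge c'a^44^{-n_j}$. Hence $\log_+(1/\sigma_a(0))\le C'n_j$, and it remains to show that $\sum_j(2^{-jd}n_j)^{1/2}<\infty$.

The indices with $n_j\le j+2$ contribute a finite sum. If $n_j>j+2$, then both $S_{j+2}$ and $S_{n_j-1}$ exceed $S_j/2$. Therefore
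\[
 \Lambda_{j+2}>2\Lambda_j,\qquad2^{-jd}n_j\le C'2^{-jd}S_j^{-d}=C'\Lambda_j^{-d}.
\]
Along such indices of a fixed parity, $\Lambda_j$ at least doubles from each index to the next. The sum of $\Lambda_j^{-d/2}$ over them is therefore finite.
\end{proof}

\begin{lemma}[Pairs created by condensation]\label{lem:created}
Let $\beta>0$ and suppose that $g_s(\{0\})>g_0(\{0\})$. Then $\sigma_a(s)\ge c'a^{5+12/\beta}$ for all small $a$. In particular, \eqref{eq:sum} holds for some $j_0$.
\end{lemma}
\begin{proof}
Primed constants may depend on the solution and on $s$, but not on $a$. Let $a\le1/2$, $b=a^{2/\beta}$ and $\phi=(1-\omega/b)_+$. As $a\to0$, $\langle\phi,g_s-g_0\rangle$ tends to $g_s(\{0\})-g_0(\{0\})$. Hence, for small $a$,
\begin{equation}\label{eq:massflux}
 \int_0^s\iiint F[\phi]\,dg_\tau^{\otimes3}\,d\tau\ge c'.
\end{equation}

\smallskip\noindent\textit{Step 1. The flux comes from small pairs.}
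Suppose that $y>a$. For $i=2,3$, $\Delta_i\phi\ne0$ requires $x<b$, and then $G_i\le\overline G\le2b^\beta y^{3\beta-1}$. Likewise, $\Delta_1\phi\ne0$ requires $x+y-z<b$, and then $G_1\le b^\beta x^\beta(yz)^{\beta-1/2}\le b^\beta y^{3\beta-1}$. Thus $F[\phi]\le Cb^\beta a^{-1}=Ca$.

Suppose that $y\le a$. Then $F[\phi]=0$ unless $z>b/2$, in which case $\overline G\le Cb^{-1/2}x^\beta y^{-1/2}$. Put
\[
 f(u,v)=(u\wedge v)^\beta|u-v|^{1/2}\,\one_{\{u,v\le2a\}}.
\]
Since $z-y<y$ whenever $G_1>0$, \eqref{eq:incr} gives $F[\phi]\le Cb^{-3/2}(f(x,y)+f(y,z))$.

For small $a$, \eqref{eq:massflux} now implies $\int_0^s\iint f\,dg_\tau^{\otimes2}\,d\tau\ge c'b^{3/2}$. By H\"older's inequality,
\begin{equation}\label{eq:f4}
 \int_0^s\iint f^4\,dg_\tau^{\otimes2}\,d\tau\ge c'b^6.
\end{equation}

\smallskip\noindent\textit{Step 2. Small pairs act on a fixed frequency range.}
The sets $\{\tau:g_\tau((1/n,n))>1/n\}$ increase with $n$ and are relatively open by narrow continuity. They cover $[0,s]$, because $M>0$ by \eqref{eq:lower}. Hence one of them contains $[0,s]$. Fix that $n$, and let $a\le1/(5n)$.

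For $1/n\le\omega\le n$ and $0<u\le v\le2a$,
\[
 K(\omega,u,v)=\omega^{\beta-1/2}(\omega+u-v)^\beta u^\beta v^{\beta-1/2}\ge c'u^{4\beta},
 \qquad q\Bigl(\frac{u-v}a\Bigr)\ge(u-v)^2.
\]
The product of these two quantities is at least $c'f(u,v)^4$. By \eqref{eq:CS},
\[
 \int_{[1/n,n]}\omega^{-2}g_\tau([\omega,\omega+\tfrac a4])\,dg_\tau(\omega)\ge c'a,\qquad0\le\tau\le s.
\]
Now \eqref{eq:sigma} and \eqref{eq:f4} give $\sigma_a(s)\ge c'a^5b^6$.
\end{proof}

\subsection{Summation over scales}

\begin{proposition}\label{prop:sum}
Assume \eqref{eq:sum}. There is $T$, depending only on $\beta,g_0,s,j_0,B$, such that
\[
 ct^{-1/(2+d)}\le M(t)\le Ct^{-1/(2+d)},\qquad t\ge T.
\]
\end{proposition}
\begin{proof}
The constant $C'$ and the meaning of ``large'' depend only on $\beta,g_0,s,j_0,B$. Write $X=X(t)$. Since $M$ is nonincreasing, \eqref{eq:lower} gives
\begin{equation}\label{eq:Xlarge}
 X\ge tM(t)^2\ge c_0^2\,t\,(X\vee R_0^d)^{-2/d}.
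\end{equation}
Hence $X$ is large when $t$ is large.

\smallskip\noindent\textit{Step 1. Decomposition into shells.}
Below, $a$ runs over integer powers of two. Let $a_0=2^{-j_0}$ and fix a power of two $a_1\ge1\vee R_0$. Let $\eta\in(0,1]$ be a constant depending only on $\beta$, to be chosen in Step~2. Let $a_*$ be the largest power of two with $a_*^d\le\eta X$. We take $t>s$ so large that $a_*>a_1$. Then Proposition~\ref{prop:one} applies to every $a\le a_*$.

As the energy is one, at least half of $M(\tau)$ lies in $(0,2/M(\tau)]$. The shell $[40a,80a]$ meets this interval only if $M(\tau)\le1/(20a)$. Therefore
\begin{align}
 \frac{M(\tau)}2\le{}&\sum_{a\le a_0}g_\tau([40a,80a])+g_\tau([40a_0,80a_1])\notag\\
 &+\sum_{a_1<a\le a_*}g_\tau([40a,80a])\,\one_{\{M(\tau)\le1/(20a)\}}+\frac1{80a_*}.\label{eq:shells}
\end{align}

\smallskip\noindent\textit{Step 2. Estimates in $L^2(s,t)$.}
By Proposition~\ref{prop:one} and Minkowski's inequality, the first sum has norm at most
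\[
 CX^{\theta/2}\sum_{a\le a_0}a^{d(1-\theta)/2}+CB\le C'X^{\theta/2}.
\]
The same proposition with $a=a_0$ and $L=80a_1/a_0$ bounds the norm of the second term by $C'X^{\theta/2}$.

Let $a_1<a\le a_*$ and $\Theta=a^{-d}X$. For any $s'\in[s,t]$ with $M(s')\le1/(20a)$, Lemma~\ref{lem:high} gives $\log_+(1/\sigma_a(s'))\le C\Theta^\theta$. Proposition~\ref{prop:one} then yields
\[
 \int_{s'}^tg_\tau([40a,80a])^2\,d\tau\le Ca^{d(1-\theta)}X^\theta.
\]
Letting $s'$ decrease to the infimum of such times, we obtain the same bound for the squared norm of the term with index $a$ in \eqref{eq:shells}. If there is no such time, that term vanishes. The last sum in \eqref{eq:shells} thus has norm at most
\[
 Ca_*^{d(1-\theta)/2}X^{\theta/2}\le C\eta^{(1-\theta)/2}X^{1/2}.
\]
Here $C$ depends only on $\beta$, and $\theta<1$. We fix $\eta$ so that this is at most $X^{1/2}/8$.

\smallskip\noindent\textit{Step 3. Conclusion.}
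The norm of $M$ in $L^2(s,t)$ is at least $X^{1/2}-\cN_0s^{1/2}$. Also $2a_*\ge(\eta X)^{1/d}$. Hence \eqref{eq:shells} gives
\[
 \tfrac38X^{1/2}\le C'X^{\theta/2}+Ct^{1/2}X^{-1/d}.
\]
For large $t$, the first term on the right is at most $X^{1/2}/8$. It follows that $X^{1+2/d}\le Ct$, that is, $X\le Ct^{d/(2+d)}$. Inserting this into the two inequalities of \eqref{eq:Xlarge} gives the upper and the lower bound for $M(t)$.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:final}
If $(g_t)$ is a measure solution, so is $(m^{-1}g_{t/m^2})$ for every $m>0$, and admissibility is preserved. By conservation of action, $\|g_t-\cN_0\delta_0\|_{\mathrm{TV}}=2M(t)$. Recall also that $2+d=3-4\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
An admissible datum has $\cE_0>0$. Take $m=\cE_0$, and apply Lemma~\ref{lem:initial} and Proposition~\ref{prop:sum} to the rescaled solution. Scaling back gives \eqref{eq:rate}, with $T$ depending only on $\beta$ and $g_0$.

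For \eqref{eq:alltime}, the choice $m=\cN_0$ reduces the claim to $\cN_0=1$. It then follows from \eqref{eq:rate} for $t\ge T$, and from $M(T)\le M(t)\le1$ for $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
By Lemma~\ref{lem:basic}, $g_t(\{0\})=\cN_0-M(t)$ is nondecreasing. If it is not constant, then $\cE_0>0$ and $g_s(\{0\})>g_0(\{0\})$ for some $s$. Normalize the energy, and apply Lemma~\ref{lem:created} and Proposition~\ref{prop:sum}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
For large $t$, the energy below $\varepsilon R(t)$ is at most $\varepsilon R(t)M(t)\le C\varepsilon\cE_0$. Integrating the square of \eqref{eq:rate} gives $X(t)\le CR(t)^d$ for large $t$. With $b=R(t)/(2\varepsilon)$, conservation of energy and \eqref{eq:tail} yield
\[
 \int_{\omega>2b}\omega\,dg_t\le2\langle(\omega-b)_+,g_t\rangle\le2\langle(\omega-b)_+,g_0\rangle+C\varepsilon^d\cE_0.
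\]
The first term on the right tends to zero as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
Suppose that $g_t(\{0\})=0$ for all $t$. Then the convention on $\{\omega_1\omega_2\omega_3=0\}$ plays no role. Every compactly supported Lipschitz function is a uniform limit of $C_c^2$ functions with bounded Lipschitz constants. By \eqref{eq:bounded} and dominated convergence, $(g_t)$ satisfies Definition~\ref{def:sol}. Then $M(t)=\cN_0>0$ for all $t$, which contradicts Theorem~\ref{thm:rate}.
\end{proof}

\appendix
\section{Proofs of kernel and test-function estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The chain \eqref{eq:order} follows from
\[
 (x+y-z)_+\le x\le x+z-y\le y+z-x\le2z,
\]
together with $x\le y$ and $2\beta-1/2=-d/2$. For $r=(y-x)/z\in[0,1)$, we have $(1+r)^\beta-(1-r)^\beta\le2r$. This gives \eqref{eq:diff}.

Consider a marked triple with $\omega\ge1$. Then $yz\ge\omega v\ge v$, $x\le u$, $y\ge v\wedge1$ and $z\ge1$. Hence
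\[
 \overline G\le2v^{-d/2}\le2(v\wedge1)^{-1/2},\qquad\overline G\le2u^\beta(v\wedge1)^{-1/2}.
\]
Since $h\le v$, we have $(h\wedge1)(v\wedge1)^{-1/2}\le(h\wedge1)^{1/2}$. These bounds imply \eqref{eq:lambda}.

The inequalities \eqref{eq:incr} follow by pairing the four values of $\phi$ in each increment. If $G_1>0$, then $z-y<x\le y$. So every increment that occurs is at most $2\Lip(\phi)y$, and also at most $4\|\phi\|_\infty$. Since $G_i\le2y^{-d}$, the sum in \eqref{eq:bounded} is bounded by both $12\Lip(\phi)y^{1-d}$ and $24\|\phi\|_\infty y^{-d}$. The first bound in \eqref{eq:bounded} follows from $y\le z$. For the second, distinguish $y\le1$ from $y>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Write $\phi=\phi_\xi$, and let $E$ be the left side of \eqref{eq:test}.

\smallskip\noindent\textit{Step 1. Nonnegativity.}
Since $\phi\ge0$, we have $E\ge0$ if $\phi(\omega)=0$ or $h\ge1/8$. Assume that $h<1/8$ and $\phi(\omega)>0$, so that $\omega,\xi>1$ and $\omega\vee\xi>3$. Up to a positive constant, $\phi(u)=u^{-1}f_1f_2f_3f_4$, where
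\[
 f_1=(u-\xi)^2\wedge1,\quad f_2=\chi(21-|u-\xi|),\quad f_3=\chi(u-1),\quad f_4=\chi((u\vee\xi)-3).
\]
Call $f_i$ \emph{small} if $f_i(\omega)<1/2$. Each $f_i$ is $2$-Lipschitz, so a factor that is not small satisfies $f_i(\omega\pm h)\ge(1-4h)f_i(\omega)$. Also $(\omega\pm h)^{-1}\ge(1-h)\omega^{-1}$.

On $J=[\omega-\frac18,\omega+\frac18]$, those of $f_1,\dots,f_4$ that are small equal, respectively,
\[
 (u-\xi)^2,\qquad(21-|u-\xi|)_+,\qquad(u-1)_+,\qquad((u\vee\xi)-3)_+.
\]
Each is convex on $J$; for $f_2$ this holds because $u-\xi$ has constant sign there. We claim that the product $f$ of the small factors is convex on $J$.

If $f_3$ is small, then $\omega<3/2$ and $\xi>3$. So $f_1$ is not small and $f_4$ is constant on $J$. The factor $f_3$, and $f_2$ if it is small, are nonnegative, nondecreasing and convex on $J$. Their product is therefore convex.

If $f_2$ is small and $f_3$ is not, then $|\omega-\xi|>20$. So neither $f_1$ nor $f_4$ is small, and $f=f_2$.

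In the remaining case, the only possible product of two small factors is
\[
 f_1f_4=(\xi-3)_+(\xi-u)_+^2+(u-3)_+(u-\xi)_+^2,
\]
which is a sum of convex functions. This proves the claim.

Thus $f(\omega+h)+f(\omega-h)\ge2f(\omega)$, and
\[
 \phi(\omega+h)+\phi(\omega-h)\ge2(1-4h)^4(1-h)\phi(\omega)\ge(2-34h)\phi(\omega).
\]
Hence $E\ge0$.

\smallskip\noindent\textit{Step 2. The gain.}
Let $\omega\ge5$ and $r=\xi-\omega\in[0,1/4]$. If $h\le1/2$, then
\[
 \phi(\omega\pm h)=\frac{(r\mp h)^2}{(\omega\pm h)\xi}\ge(1-h)\frac{(r\mp h)^2}{\omega\xi}.
\]
The sum of these two values is at least $2(1-h)\phi(\omega)+h^2/(\omega\xi)$. Therefore $E\ge q(h)/(2\omega^2)$.

If $h>1/2$, then $E\ge\phi(\omega+h)=q(h-r)/((\omega+h)\xi)$. Since $1/4\le h-r\le h$, we have $q(h-r)\ge q(h)/16$. Together with $(\omega+h)\xi\le4\omega^2$, this proves \eqref{eq:test}.
\end{proof}

\end{document}
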